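\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\N{\mathbb{N}}
\newcommand\FO{\mathrm{FO}}
\newcommand\FObit{\mathrm{FO}_{\mathrm{bit}}}
\newcommand\Qun{Q^{\mathrm{un}}_{\mathrm{Grp}}}
\newcommand\Q{\mathcal{Q}}
\newcommand\Maj{\mathrm{Maj}}
\newcommand\ESL{\mathrm{ESL}}
\newcommand\CFL{\mathrm{CFL}}
\newcommand\DCFL{\mathrm{DCFL}}
\newcommand\REG{\mathrm{REG}}
\newcommand\BC{\mathrm{BC}}
\newcommand\LOGCFL{\mathrm{LOGCFL}}
\newcommand\TC{\mathrm{TC}^0}
\newcommand\NC{\mathrm{NC}^1}
\newcommand\la{\mathtt{a}}
\newcommand\lb{\mathtt{b}}
\newcommand\fl[1]{\lfloor #1\rfloor}

\begin{document}

\title{\Large\bf What BIT Adds to Unary Groupoidal Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
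\maketitle

\begin{abstract}
We determine exactly what first-order logic with nested unary groupoidal
quantifiers loses when the BIT predicate is removed. A language is
definable without BIT if and only if it is definable with BIT and is
\emph{elementarily semilinear}. The latter is a pumping condition which
mentions neither logic nor computation, and every context-free language
satisfies it. The theorem holds for every set of groupoidal quantifiers
containing majority and one fixed context-free language $H\in\TC$. In
particular, a context-free language is in uniform $\TC$ iff it is
definable from the linear order with these two quantifiers, and it is in
uniform $\NC$ iff it is so definable with monoidal quantifiers added. We
also prove that, without BIT, the nesting hierarchy of unary groupoidal
quantifiers is strict at every level, as is that of unary majority
quantifiers. Hence the logic is stronger than the Boolean closure of the
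context-free languages, which answers a question of Lautemann, McKenzie,
Schwentick and Vollmer. As a tool, we show how counting extracts
multiplication from an arbitrary input word.
\end{abstract}

\section{Introduction}

The logical approach to small complexity classes, presented in
Straubing's book \cite{Str94}, works with two kinds of logic. Logics with
the BIT predicate capture uniform circuit classes \cite{BIS90}, but lower
bounds for them are rare. Logics with only the linear order are open to
algebraic and combinatorial methods. The approach therefore depends on
knowing for which languages BIT can be dispensed with. The model result
is that a regular language in $\mathrm{AC}^0$ needs only regular
numerical predicates \cite{BCST92}.

Lautemann, McKenzie, Schwentick and Vollmer \cite{LMSV}, building on
\cite{BLM93}, carried this approach over to $\LOGCFL$. They studied
\emph{groupoidal} quantifiers, that is, Lindstr\"om quantifiers for
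context-free languages. When these may bind tuples of variables, BIT is
redundant and the logic captures $\LOGCFL$. When they are unary, BIT is
not redundant: the BIT-free logic $\FO(\Qun)$ defines only semilinear sets
over a one-letter alphabet, while $\FObit(\Qun)$ contains $\TC$.

That work closes with several questions. The one its authors single out
is whether $\FO(\Qun)$ is larger than $\BC(\CFL)$, the Boolean closure of
the context-free languages. Another asks for descriptions of the
context-free languages lying in $\NC$ and its subclasses. Behind both is
the question of what the nested BIT-free logic can express.

Later work concentrated on majority and monoidal quantifiers. Lange
\cite{Lan04} showed that unary majority and order define counting and
addition. Ruhl \cite{Ruh99} and Schweikardt \cite{Sch05} showed that
unary counting does not lead out of Presburger arithmetic. The
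quantifier elimination procedures in \cite{Sch05,CHM21} are not
elementary. Roy and Straubing \cite{RS07} and Krebs and Sreejith
\cite{KS12} eliminated addition from logics with monoidal quantifiers, for
languages with a neutral letter. McKenzie, Thomas and Vollmer
\cite{MTV10} studied whether addition can replace all numerical
predicates in definitions of context-free languages. Yang, Cadilhac and
Chiang \cite{YCC25} proved a depth hierarchy for majority logic with two
variables.

In this paper we show that a quantitative form of semilinearity is the
\emph{only} obstacle to eliminating BIT. Roughly, a language $L$ is
\emph{elementarily semilinear} if membership of
$v_0u_1^{x_1}v_1\cdots u_m^{x_m}v_m$ in $L$ is decided by linear
inequalities and congruences in $x_1,\dots,x_m$ whose coefficients are
bounded by a fixed tower of exponentials in $|u_1\cdots u_m|$. Write $\ESL$
for the class of these languages. Our results are as follows.
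\begin{itemize}
\item $\FO(\Qun)=\FObit(\Qun)\cap\ESL$. The same equation holds for every
set of unary groupoidal quantifiers that contains majority and the
quantifier of one fixed context-free language $H\in\TC$
(Theorem~\ref{main}).
\item Without BIT, majority and $H$ define exactly $\TC\cap\ESL$. With
monoidal quantifiers added, they define exactly $\NC\cap\ESL$. Since
$\CFL\subseteq\ESL$, this describes the context-free languages in uniform
$\TC$ and in uniform $\NC$ with no numerical predicate but the order. It
also makes $\TC\ne\LOGCFL$ and $\NC\ne\LOGCFL$ equivalent to separations of
BIT-free logics with unary quantifiers.
\item Without BIT, $k+1$ nested unary groupoidal quantifiers are stronger
than $k$, however many first-order quantifiers and variables are used. The
same holds for majority quantifiers. In particular
$\BC(\CFL)\subsetneq\FO(\Qun)$ (Theorem~\ref{hier}).
\end{itemize}
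We do not separate any of $\TC$, $\NC$ and $\LOGCFL$, nor do we decide
whether $\FObit(\Qun)=\LOGCFL$.

The inexpressibility results refine the combination of Parikh's theorem
and Presburger quantifier elimination used in \cite{LMSV}. The converse
direction takes more work. We first show that counting defines
multiplication on a range as large as the input, apart from a few long
periodic runs. Extending a partial multiplication by counting is an idea
found in work of Luosto \cite{Luo04} and of Hella, Kontinen and Luosto
\cite{HKL}; here the starting point is the input word itself. We then
shorten the runs without changing membership in $L$. They may have
unboundedly many orders of magnitude, so this takes unboundedly many
steps. We arrange these steps so that one application of the quantifier
for $H$ performs them all.

Section 2 fixes the framework. Section 3 extracts multiplication from a
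word. Section 4 proves the limits of the BIT-free logic, and Section 5
eliminates BIT. Section 6 lists open questions.

\section{Preliminaries}

\subsection{Complexity theory}

$\REG$, $\DCFL$ and $\CFL$ denote the regular, deterministic context-free
and context-free languages. We disregard the empty word as an input. The
classes $\TC\subseteq\NC\subseteq\LOGCFL$ are DLOGTIME-uniform throughout.
Iterated addition, iterated multiplication and division of binary
integers are in $\TC$ \cite{HAB02}. Some context-free language is
$\LOGCFL$-complete under first-order reductions \cite{BLM93,LMSV}.

Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. A bound is
\emph{elementary} if it is at most $\exp_k$ for some $k$.

\subsection{The first-order framework}\label{frame}

Formulas are interpreted on words of length $n$, with positions
$0,\dots,n-1$, the order $<$, and the letter predicates. Let $K$ be a
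language over $(a_1,\dots,a_s)$. The formula
$Q_Kz\,[\varphi_1,\dots,\varphi_{s-1}]$ forms a word of length $n$ and
asserts that it is in $K$. The letter at position $z$ is $a_i$ for the
least $i$ such that $\varphi_i(z)$ holds, and $a_s$ if there is no such $i$.
All our quantifiers are unary in this sense.

We equip every quantifier language with a neutral letter, which is erased
before membership is tested. Quantifiers can then be relativized to
definable sets. Adding a neutral letter preserves all the language
classes named above.

For a set $\Q$ of languages, $\FO(\Q)$ is first-order logic with
arbitrarily nested quantifiers $Q_K$, $K\in\Q$. The logic $\FObit(\Q)$ also
has BIT. The fragment $\FO_k(\Q)$ of $\FO(\Q)$ allows the $Q_K$ to be nested
to depth $k$, with no restriction on $\exists$ and $\forall$. We use the
same names for the language classes defined. Thus $\FO(\Qun)$ is
$\FO(\CFL)$.

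Let $\Maj$ be the set of binary words with more ones than zeros. We use
the following standard facts.
\begin{itemize}
\item $\FObit(\Maj)=\TC$ and $\FObit(\REG)=\NC$ \cite{BIS90}.
\item $\FO(\Maj)$ defines addition, and the number of positions satisfying
a formula \cite{Lan04}. Using finitely many copies of the universe, it can
quantify over and count integers of absolute value $O(n)$.
\item Addition and multiplication on $[0,R]$ define BIT on $[0,R]$
\cite{Imm99}. Given these, $\FO(\Maj)$ can perform any $\TC$ computation on
definable relations over $[0,R]$. It can also guess and check any Turing
machine computation whose table has at most $\log R$ bits.
\end{itemize}
\emph{Definable} means definable by a formula that does not depend on the
input word. In Section 3 the formula is in $\FO(\Maj)$. Note that the sum
of a definable sequence of numbers need not be definable. To obtain it by
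counting, we must place the summands in definable disjoint intervals.

\subsection{Elementarily semilinear languages}

A \emph{pattern} is a tuple $\pi=(v_0,u_1,v_1,\dots,u_m,v_m)$ of words with
all $u_i$ nonempty. For $x\in\N^m$ let
\[
\pi(x)=v_0u_1^{x_1}v_1\cdots u_m^{x_m}v_m .
\]
The factors $u_i^{x_i}$ are the \emph{runs}, and the $v_i$ are the
\emph{fillers}. The \emph{weight} of $\pi$ is $\sum|u_i|$, and its
\emph{filler length} is $\sum|v_i|$.

For integers $e,V\ge1$ and $x,y\in\N^m$, write $x\sim_{e,V}y$ if
\begin{itemize}
\item $x\equiv y\pmod{e!}$ in every coordinate, and
\item for every linear form $f$ with integer coefficients in $[-e,e]$, the
numbers $f(x)$ and $f(y)$ are equal, or both at least $e!V$, or both at
most $-e!V$.
\end{itemize}
This equivalence relation has finitely many classes, all semilinear. It
becomes finer as $e$ or $V$ grows.

\begin{defi}
Let $E$ be a nondecreasing function. A language $L$ is
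\emph{$E$-semilinear} if, for every $V\ge1$ and every pattern $\pi$ of
weight $\mu$ and filler length at most $V$,
\[
x\sim_{E(\mu),V}y\quad\Longrightarrow\quad
\bigl(\pi(x)\in L\iff\pi(y)\in L\bigr).
\]
A formula is $E$-semilinear if the same condition holds whenever its free
variables are assigned fixed positions in the fillers. $\ESL$ is the class
of languages that are $\exp_h$-semilinear for some $h$.
\end{defi}

The coefficients and moduli may depend on the weight, but not on the
fillers, which can be arbitrarily long. Section 5 relies on this.

\section{Multiplication from counting}

A \emph{partial multiplication} is a set $M$ of triples of the form
$(u,z,uz)$. We include all products with a factor $0$ or $1$. We say that
$M$ \emph{covers} $(a,X)$ if it contains every product with $u\le a$ and
$uz\le X$. The constructions below produce only correct products, whatever
the values of their parameters. We may therefore take the union over all
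parameter values by quantifying existentially.

\begin{lemma}\label{mult}
Let $M$ be a definable partial multiplication, and consider a definable
family of disjoint intervals with lengths $\lambda_i$. Each of the following
is achieved by a definable partial multiplication $M'$.
\begin{itemize}
\item[(a)] For a constant $c$: if $M$ covers $(a,X)$, then $M'$ covers
$(ca,cX)$.
\item[(b)] $M'$ contains $u\cdot z$ whenever at least $u$ of the intervals
have length at least $z$.
\item[(c)] If $M$ contains all products $u\cdot z'\le\max\lambda_i$ for a
given $u$, then $M'$ contains $u\cdot z$ for all
$z\le\sum_i\fl{\lambda_i/u}$.
\item[(d)] If $M$ covers $(a,X)$, then $M'$ covers $(2^a,X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split $u$ into at most $c$ summands bounded by $u'=\lceil u/c\rceil$,
and $z$ into at most $2c$ summands bounded by $\fl{X/u'}$. Add the
products.

(b) Count the first $z$ positions in each of the first $u$ such intervals.

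(c) Colour the first $\fl{\lambda_i/u}$ positions of each interval. Let
$z_i$ of the first $z$ coloured positions lie in interval $i$. Count the
first $uz_i$ positions of interval $i$, over all $i$.

(d) By (a) we may assume $X\ge8$ and that $M$ covers $(a+2,X)$. Let
$\Lambda_b=\mathrm{lcm}(1,\dots,b)$, so that $\Lambda_b\ge2^{b-1}$
\cite{Nai82}. For $b\le a+2$, the multiples of $\Lambda_b$ in $[0,X]$ are
definable as the numbers divisible by each of $1,\dots,b$.

Put $t=\min(2^a,\fl{X^{1/3}})$ and let $2\le u\le t$. Take the least $b$ with
$\Lambda_b\ge u$. Then $b\le\min(a+2,u)$ and
$\Lambda_b\le b\Lambda_{b-1}\le u^2$. The multiples of $\Lambda_b$ thus
delimit at least $u$ intervals of length $\Lambda_b$. By (b) and then (c)
we obtain $u\cdot z$ for all $z$ up to
$\fl{X/\Lambda_b}\fl{\Lambda_b/u}\ge X/(4u)$. With (a), this covers $(t,X)$.

If $t<2^a$, every $u\le X$ has at most six digits in base $t$. Horner's
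rule then gives the remaining products.
\end{proof}

The next lemma says that a word supplies full arithmetic up to the length
of its non-periodic part. Beyond that, it supplies multiplication by
factors that grow as we pass to shorter runs. The markers in the proof are
in the style of Krieger's marker lemma \cite{Kri82}.

\begin{lemma}\label{decomp}
Fix an alphabet and $k\ge1$. On every sufficiently long word $w$ of length
$n$, one can define a number $R\le2n$, a decomposition $w=\pi(N)$ with
filler length at most $R$, and a partial multiplication $M$, with the
following properties.

Number the $m$ runs by decreasing length $\ell_1\ge\dots\ge\ell_m$. Write
$\ell_i=K_iN_i$, where $K_i=|u_i|$, and put
\[
\mu_j=K_1+\dots+K_j,\qquad V_j=R+\sum_{i>j}\ell_i\qquad(0\le j\le m).
\]
Then $\exp_{k+1}(\mu_m)\le R$, and $M$ covers $(R,R)$ as well as
$(\exp_k(\mu_j),V_{j-1})$ for $1\le j\le m$.
\end{lemma}

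\begin{proof}
Let $\sigma$ be the size of the alphabet, and let $a\ge1$ be a parameter.
The \emph{window} at a position is the factor of length $2a+1$ starting
there. A position is \emph{irregular} if its window exists and has no
period at most $a$. A \emph{marker} is an irregular position whose window is
lexicographically least among those of the irregular positions within
distance $a$. These notions are definable with addition.

Two markers at distance $d\le a$ would have equal windows, of period $d$.
So markers are more than $a$ apart. Cut $w$ into \emph{pieces} just before
each marker. All pieces except possibly the first are longer than $a$.

From an irregular position we reach a marker within distance
$a\sigma^{2a+1}$, by repeatedly moving to a smaller window. Put
$A=a\sigma^{2a+1}+2a+1$. The \emph{middle} of a piece is what remains when
$A$ positions are removed at each end. Every window starting in a middle
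has a period at most $a$. Adjacent windows overlap in $2a$ letters, so their
least periods agree by the theorem of Fine and Wilf \cite{FW65}. Hence each
middle has a period at most $a$.

Let $W(a)$ be the total length of all but the $a$ longest pieces, with ties
broken by position. If $W(a)>0$, apply Lemma~\ref{mult}(b) to the $a$
longest pieces. For $u\le a$, this gives $u\cdot z$ whenever $z$ is at most
$a$ or at most the length of one of the other pieces. Part (c), applied to
the other pieces, gives $u\cdot z$ for all $z\le(W(a)-a)/(2u)$. So we can
cover $(a,W(a))$. By (d) we can cover $(\exp_{k'}(a),W(a))$ for any
constant $k'$. Choose $k'$ so that, for all $a\ge1$,
\[
\exp_{k'}(a-1)\ge\max\bigl(\exp_{k+1}(a^2),\,a(2A+a)\bigr).
\]

We have full arithmetic up to $\min(W(a),\exp_{k'}(a))$, so these two
numbers can be compared. Take the least $a$ with $W(a)\le\exp_{k'}(a)$,
and put
\[
R=2\max\bigl(W(a),\exp_{k'}(a-1)\bigr).
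\]
Either $W(a-1)>\exp_{k'}(a-1)$, or $a=1$ and $\exp_{k'}(a-1)$ is a
constant. In both cases we can cover $(R,R)$, and $R\le2n$ for long words.

Consider the middles of the $a$ longest pieces, and keep those of length at
least $a$. In each, let $u$ be the prefix whose length is the least period.
Take as a run the longest prefix that is a power of $u$. Since $u$ is
primitive, its copies start exactly at its occurrences. So the copies and
their number are definable. The weight is at most $a^2$, and the filler
length is at most $W(a)+a(2A+a)\le R$.

It remains to cover $(\exp_k(\mu_j),V_{j-1})$. Let
$b=\max(j,K_1,\dots,K_j)$, so that $b^2\ge\mu_j$. We first cover
$(b,\ell_j)$. If $b=j$, apply Lemma~\ref{mult}(b) to the $j$ longest runs.
If $b=K_i$ with $i\le j$, apply (c) to the copies of $u_i$ in run $i$, using
the arithmetic on $[0,R]$, and then apply (a). Now (d) covers
$(\exp_k(\mu_j),\ell_j)$. Finally apply (c) to the runs $j,\dots,m$. For
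$u\le\exp_k(\mu_j)$, the products obtained fall short of $V_{j-1}$ by at
most $R+mu\le2R$. Arithmetic on $[0,R]$ and addition make up the
difference.
\end{proof}

\section{Unary groupoidal quantifiers without BIT}

\subsection{A single quantifier}

The first lemma follows the usual proof of Parikh's theorem. We keep the
bounds on the periods independent of the fillers.

\begin{lemma}\label{cfl}
Every context-free language is $2^{O(\mu^3)}$-semilinear.
\end{lemma}

\begin{proof}
Fix a grammar in Chomsky normal form with $g$ nonterminals. Fix a pattern
$\pi$ with $m\ge1$ runs, weight $\mu$ and filler length at most $V$.

Give each filler letter its own \emph{type}. The type of a letter in run
$i$ consists of $i$ and its offset in $u_i$. Label each node of a derivation
tree for $\pi(x)$ with its nonterminal and the types of the first and last
letters below it.

A \emph{pump} is the context between a node and a proper descendant with
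the same label. On each side, it yields either nothing or a factor of some
run $i$ whose length is a multiple of $|u_i|$. Deleting it gives a tree for
$\pi(x-d)$, for some vector $d\in\N^m$. Inserting it at any node with the
same label, in a tree for $\pi(x')$, gives a tree for $\pi(x'+d)$. Neither
operation changes other labels. Put $s=g(\mu+1)^2$ and $\Delta=s2^s$. Call a
pump \emph{short} if it yields at most $\Delta$ letters.

Take a tree $\tau$ for $\pi(x)$. Let $D$ be the set of vectors of short
pumps, from any tree for this pattern, whose label occurs in $\tau$. Then
$|D|\le(\Delta+1)^m$. For each $d\in D$, mark one node of $\tau$ at which $d$
can be inserted. Mark also the root, the nodes producing filler letters,
and all least common ancestors of marked nodes. This gives $O(V+|D|)$
marks. Delete short pumps containing no marked node as long as possible.

In the remaining tree, a subtree without marks has at most $s$ levels.
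Indeed, it uses at most $s$ labels, so otherwise the lowest $s+1$ nodes of a
longest path would give a short pump. The unmarked nodes with marked
descendants form paths, each ending just above a marked node. Along such a
path, the first letter is either that of the marked node or a run letter,
and likewise for the last letter. So the path uses at most $s$ labels and
has at most $s$ nodes. The remaining tree therefore derives $\pi(b)$ with
$\|b\|_\infty\le2^{O(\mu^3)}V$. We have $x\in b+\N D$, and $\pi(z)$ is in
the language for every $z\in b+\N D$.

Let $\Gamma=m!\Delta^m$, which bounds all minors formed from $D$. Write
$x=b+\sum\lambda_dd$ with as few coefficients $\lambda_d\ge\Gamma$ as
possible. The vectors with these large coefficients are linearly
independent. Otherwise they would satisfy an integer relation with
coefficients bounded by $\Gamma$, and we could subtract it until one
coefficient dropped below $\Gamma$. So $x\in b'+P\N^r\subseteq b+\N D$,
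where $P$ has $r$ independent columns from $D$ and
$\|b'\|_\infty\le2^{O(\mu^3)}V$.

Complete $P$ by unit vectors to an invertible matrix $\tilde P$. Then
$z\in b'+P\N^r$ iff $\tilde P^{-1}(z-b')\in\N^r\times\{0\}^{m-r}$. By
Cramer's rule this is a system of congruences and linear inequalities,
with moduli and coefficients at most $\Gamma$ and constants at most
$2^{O(\mu^3)}V$. It is preserved by $\sim_{e,V}$ for some $e=2^{O(\mu^3)}$.
\end{proof}

\subsection{Nested quantifiers}

Let $\varphi_1,\dots,\varphi_r$ be $E$-semilinear formulas with a
distinguished variable $z$. Fix a pattern $\pi$ with $m\ge1$ runs, weight
$\mu$ and filler length at most $V$. Assign the other free variables to
filler positions. Let $\chi(x)$ be the word over $\{0,1\}^r$ which lists the
truth values of the $\varphi_i$ as $z$ ranges over $\pi(x)$. Put
$e=E(2\mu)$.

\begin{lemma}\label{cut}
Suppose $x\sim_{e',V}y$.
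\begin{itemize}
\item[(a)] There is an absolute constant $c$ such that, if
$e'\ge c(e+\mu)^3$, then $\chi(x)$ and $\chi(y)$ contain the same letters.
\item[(b)] For each context-free $K$ there is a constant $c$ such that, if
$e'\ge\exp_2((e+\mu)^c)$, then $\chi(x)\in K$ iff $\chi(y)\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
At filler positions, $\chi(x)$ and $\chi(y)$ agree. Suppose $z$ lies in copy
number $p$ of $u_i$, where $0\le p<x_i$. Make this copy a filler. The new
pattern has weight at most $2\mu$ and filler length at most $V+\mu$. The
exponent $x_i$ is replaced by the two exponents $p$ and $x_i-1-p$.

Put $B=e!(V+\mu)$. The letter of $\chi(x)$ at $z$ is determined by the
offset of $z$ in $u_i$, the residues of $p$ and $x$ modulo $e!$, and the
values, truncated to $[-B,B]$, of $F=(2e+1)^{m+1}$ expressions
\[
\alpha p+f(x)+\gamma .
\]
Here $|\alpha|\le2e$, while $\gamma$ and the coefficients of $f$ lie in
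$[-e,e]$. Under the hypothesis of (a), the expressions with $\alpha=0$ have
the same truncations for $x$ and $y$. For $\alpha\ne0$, call
$\theta(x)=\fl{-(f(x)+\gamma)/\alpha}$ a \emph{critical point}. Both $0$ and
$x_i-1$ are critical points.

Since $(2e)!\,e!$ divides $e'!$, the fractional parts discarded in
$\theta(x)$ and $\theta(y)$ are equal, and $\theta(x)\equiv\theta(y)
\pmod{e!}$. The difference of two critical points thus has the form
\begin{equation}\label{diff}
\theta(x)-\theta'(x)=\frac{g(x)}{\alpha\alpha'}+\kappa ,
\end{equation}
with the same $g$ and $\kappa$ for $y$. Here $g$ has integer coefficients
bounded by $4e^2$, and $|\kappa|\le2e+1$. The hypothesis gives $e'\ge4e^2$
and $e'!V\ge4e^2(10B+2e+1)$. So the differences for $x$ and for $y$ are
equal, or both at least $10B$, or both at most $-10B$.

The critical points therefore come in the same order for $x$ and $y$.
Corresponding gaps between consecutive critical points are equal, or else
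both are \emph{long}, meaning at least $10B$, and congruent modulo $e!$. In
a long gap of length $G$, define the \emph{core} to be the interval of
length $e!\fl{(G-4B)/e!}$ starting $2B$ after the left end.

Match the values $p$ for $x$ with the values $p'$ for $y$: in order outside
the cores, and by residue modulo $e!$ inside corresponding cores. Matched
values are congruent modulo $e!$. For each $\theta$, the numbers
$p-\theta(x)$ and $p'-\theta(y)$ are equal, or have the same sign and
absolute value at least $2B$. So matched copies of $u_i$ produce the same
factor of $\chi$. It follows that
\[
\chi(x)=\pi'(x'),\qquad\chi(y)=\pi'(y')
\]
for a single pattern $\pi'$. It has one run for each core lying between $0$
and $x_i-1$, and the repeated word of that run has length $e!|u_i|$. All
entries of $x'$ and $y'$ are positive. This proves (a).

For (b), let $X$ stand for bounds of the form $2^{(e+\mu)^{O(1)}}$. The
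pattern $\pi'$ has weight $\mu'\le Fe!\mu\le X$. Its filler length is at
most $V'=V+\mu(10BF+1)\le XV$. Put $d=e!\,((2e)!)^2$. By \eqref{diff},
\[
x'_l=g_l(x)/d+\kappa_l,\qquad y'_l=g_l(y)/d+\kappa_l,
\]
where $g_l$ has integer coefficients bounded by $X$ and $|\kappa_l|\le XV$.

Let $e''=2^{O(\mu'^3)}$ be the bound of Lemma~\ref{cfl} for $K$. If
$e'\ge e''X$ for a large enough $X$, then $d\,e''!$ divides $e'!$, so
$x'\equiv y'\pmod{e''!}$. Moreover, a form in $x'$ with coefficients in
$[-e'',e'']$ becomes $g(x)/d+\kappa$, where $g$ has coefficients in
$[-e',e']$ and $e'!V/d-|\kappa|\ge e''!V'$. Hence $x'\sim_{e'',V'}y'$, and
(b) follows.
\end{proof}

\begin{thm}\label{upper}
Every formula of $\FO_k(\Qun)$ is $\exp_{2k}(p(\mu))$-semilinear for some
polynomial $p$. In particular, $\FO(\Qun)\subseteq\ESL$.
\end{thm}

\begin{proof}
Use induction on the formula. Atomic formulas do not depend on the
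exponents, and Boolean operations preserve the bound. By
Lemma~\ref{cut}(a), a first-order quantifier replaces $E(\mu)$ by
$c(E(2\mu)+\mu)^3$, which changes only the polynomial. By
Lemma~\ref{cut}(b), a groupoidal quantifier adds two exponentials.
\end{proof}

\subsection{The nesting hierarchy}

For $h\ge1$, let
\[
L_h=\{\la^{N_1}\lb\cdots\la^{N_m}\lb\mid
m\ge1\text{ and }N_i\ge\exp_h(m)\text{ for all }i\}.
\]

\begin{thm}\label{hier}
For every $k$, $L_{2k+2}\in\FO(\Maj)\setminus\FO_k(\Qun)$. Consequently
$\FO_k(\Q)\subsetneq\FO_{k+1}(\Q)$ for every $k$ and every
$\Q\subseteq\CFL$ containing $\Maj$.
\end{thm}

\begin{proof}
Let $N=\min N_i$. Lemma~\ref{mult}(b), applied to the $m$ blocks, covers
$(m,N)$. After $h$ applications of (d) we have a definable $M$ covering
$(\exp_h(m),N)$. To define $L_h$, assert that for some $R\le N$, $M$ covers
$(R,R)$ and $R=\exp_h(m)$.

Suppose that $L_h$ is $E$-semilinear. Take the pattern
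$\la^{x_1}\lb\cdots\la^{x_m}\lb$, with $\mu=V=m$, and let $e=E(m)$. All
vectors $(N,\dots,N)$ with $N$ a positive multiple of $e!m$ are equivalent
under $\sim_{e,m}$. So $E(m)!\,m\ge\exp_h(m)$ for all $m$. For $h=2k+2$, this
is incompatible with the bound of Theorem~\ref{upper}.

Finally, suppose $\FO_k(\Q)=\FO_{k+1}(\Q)$ over all alphabets. Free
variables can be recorded as marks on letters. Hence every formula of depth
$k+1$ is equivalent to one of depth $k$. By induction
$\FO(\Q)=\FO_k(\Q)$, contradicting the first claim.
\end{proof}

\begin{coro}
$\BC(\CFL)\subsetneq\FO(\Qun)$.
\end{coro}

\begin{proof}
$\BC(\CFL)\subseteq\FO_1(\Qun)$, so $L_4$ is a witness.
\end{proof}

\section{Eliminating BIT}

\subsection{A quantifier for linear expressions}

An \emph{expression} is a sequence of zero or more terms $[\xi z]$, where
$\xi$ is an expression and $z\in\{\la,\lb\}^*$. Its value is the sum of the
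values of its terms. To evaluate $[\xi z]$, write $z=z'z''$ so that
\begin{itemize}
\item the number of $\la$'s in $z'$ is the value of $\xi$,
\item $z'$ is empty or ends in $\la$, and $z''$ is empty or begins with
$\lb$.
\end{itemize}
The value of the term is the number of $\lb$'s in $z''$. If there is no such
factorization, the value is undefined. For example, let
\begin{equation}\label{stair}
z=\la^{C\bmod d}(\lb^p\la^d)^{\fl{C/d}}\qquad(p,d\ge1,\ C\ge0).
\end{equation}
If $\xi$ has value $x$, and $C-x$ is a nonnegative multiple of $d$, then
$[\xi z]$ has value $\frac pd(C-x)$. We call the case $p=d=1$ a
\emph{reflection}.

Let $H_0$ be the set of expressions of value $0$. Call a word \emph{even} if
each of its maximal factors over $\{\la,\lb\}$ has the form
$\la^s(\lb^p\la^d)^r$ with $p,d\ge1$ and $r,s\ge0$. Let $H$ consist of $H_0$
together with all words that are not even.

\begin{lemma}\label{H}
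$H_0\in\DCFL$ and $H\in\CFL\cap\TC$.
\end{lemma}

\begin{proof}
A deterministic pushdown automaton keeps values as tokens on its stack,
and pushes a separator at each opening bracket. On reading $z$, it pops one
token for each $\la$ until the separator is exposed. It then removes the
separator, checks that the next letter is not $\la$, and pushes one token
for each remaining $\lb$. It rejects if $z$ ends too early. So
$H_0\in\DCFL$.

A word is not even iff one of its maximal factors over $\{\la,\lb\}$ ends in
$\lb$, or has two successive $\lb$-blocks of different lengths, or has two
successive $\la$-blocks, each preceded by $\lb$, of different lengths. This
condition is context-free, so $H\in\CFL$.

In $\TC$ we can test evenness and match brackets. In an even expression,
give each term with $z=\la^s(\lb^p\la^d)^r$ the formal value
$\frac pd(s+rd-x)$, where $x$ is the formal value of its subexpression. (Take
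$p=d=1$ if $r=0$.) Each formal value is a sum, over the terms nested
inside, of products of rationals along a path. So all formal values can be
computed in $\TC$. By induction, the true value is defined iff
$x\in\{s,s+d,\dots,s+rd\}$ at every term, and it then equals the formal
value.
\end{proof}

\begin{thm}\label{main}
Let $\Q\subseteq\CFL$ contain $\Maj$ and one of $H$, $H_0$. Then
\[
\FO(\Q)=\FObit(\Q)\cap\ESL .
\]
\end{thm}

The inclusion from left to right follows from Theorem~\ref{upper}. The
next three subsections prove the converse. They use only even expressions,
on which $H$ and $H_0$ agree.

\subsection{Shortening the runs}

Let $L\in\FObit(\Q)$ be $E$-semilinear, with $E=\exp_h$. Finitely many
inputs can be treated separately. So let $w$ be a long input word, and use
the notation of Lemma~\ref{decomp}. Note that
\[
3n\ge V_0\ge V_1\ge\dots\ge V_m=R,\qquad V_0\ge n .
\]

A rational number is \emph{$j$-small} if its numerator and denominator are
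bounded by an elementary function of $\mu_j$ that depends only on $L$. The
same term applies entrywise to vectors and matrices. Only finitely many
such functions occur below, and none depends on the constant $k$ of
Lemma~\ref{decomp}. Let $T_j=\exp_t(\mu_j)$ bound them all, including the
common denominators and numbers of terms that arise.

Our sentence will guess a \emph{certificate}, which lists certain $j$-small
data for $j=1,\dots,m$. Its length is elementary in $\mu_m$, and so is the
time of each computation we perform on it. We choose $k$ last, much larger
than $t$. Then the certificate and these computations can be coded by
numbers below $R$ and handled as in Section~\ref{frame}. Also, $R$ exceeds
every elementary function of $\mu_m$ that occurs.

\begin{lemma}\label{test}
Let $1\le j\le m$. Consider an affine combination, with definable $j$-small
coefficients, of a definable sequence of at most $T_j$ integers of absolute
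value at most $V_{j-1}$. Its sign is definable. So is its value, if this is
an integer of absolute value at most $V_{j-1}$. If the coefficients are
integers, its residue modulo any $j$-small positive integer is definable.
\end{lemma}

\begin{proof}
Write $T=T_j$ and clear denominators. The combination becomes
$c_0+\sum c_iz_i$ with integers $|c_i|\le T$. Since $M$ covers
$(T^2,V_{j-1})$, we can write $z_i=T^2z_i'+z_i''$ with
$|z_i'|\le V_{j-1}/T^2$ and $|z_i''|<T^2$. Each $|c_iz_i'|$ is definable and
at most $\fl{V_{j-1}/T}$. We can define $T$ disjoint intervals of that
length. Counting the positive and negative terms separately gives
$S'=\sum c_iz_i'$.

The sum $S''=c_0+\sum c_iz_i''$ has absolute value at most $2T^4$ and is
computed within $[0,R]$. The sign of $T^2S'+S''$ is that of $S'$ if
$|S'|>2T^4$, and is otherwise computed within $[0,R]$. A value is found by
guessing it and testing the difference. A residue is computed from the
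residues of the $z_i$.
\end{proof}

\begin{lemma}\label{rep}
Let $e=E(\mu_j)$, $V\ge1$ and $x\in\N^j$. There is $y\in\N^j$ with
$y\sim_{e,V}x$ such that
\[
\|y\|_\infty\le SV\qquad\text{and}\qquad y=Px+Vp+p',
\]
where the integer $S$, the matrix $P$ and the vectors $p,p'$ are $j$-small.
\end{lemma}

\begin{proof}
Put $B=e!V$. Let $\Pi$ be the polyhedron of real vectors $z\ge0$ such that,
for every integer form $f$ with coefficients in $[-e,e]$,
\[
f(z)=f(x)\ \text{ if }|f(x)|<B,\qquad f(z)\ge B\ \text{ if }f(x)\ge B .
\]
It contains $x$, so it has a vertex $v$. This vertex solves $j$ independent
equations whose right sides are $0$, $B$, or values $f(x)$ with $|f(x)|<B$.
All minors of the system are at most $\Delta=j!e^j$. By Cramer's rule,
$\|v\|_\infty\le\Delta B$ and $v=Px+Vp$ with $j$-small $P$ and $p$.

We use the proximity theorem of \cite{CGST86}, with zero objective function.
It says that if $A\zeta\le b$ has an integer solution, where $A$ is an
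integer matrix with $j$ columns and minors bounded by $\Delta$, then every
real solution is within $j\Delta$ of an integer solution in the maximum
norm. Apply it to $\{\zeta\mid x+e!\zeta\in\Pi\}$, which contains $0$. We get
an integer $y\in\Pi$ with $y\equiv x\pmod{e!}$ and
$\|y-v\|_\infty\le e!j\Delta$. Then $y\sim_{e,V}x$, and $p'=y-v$ is
$j$-small.
\end{proof}

Let $\pi_j$ be the pattern that keeps the $j$ longest runs of $w$ and makes
everything else filler. It has weight $\mu_j$ and filler length at most
$V_j$. We continue to list exponents in order of decreasing original run
length. Starting from the empty vector $x^{(0)}$, use Lemma~\ref{rep} to
choose
\begin{equation}\label{step}
x^{(j)}\in\N^j,\qquad
x^{(j)}\sim_{E(\mu_j),V_j}\bigl(x^{(j-1)},N_j\bigr)\qquad(1\le j\le m).
\end{equation}
Put $w_j=\pi_j(x^{(j)})$. Then $w_0=w$ and $w_{j-1}=\pi_j(x^{(j-1)},N_j)$. So
\emph{any} vectors satisfying \eqref{step} have
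\begin{equation}\label{same}
w_j\in L\iff w\in L\qquad\text{for all }j.
\end{equation}
Our choice also satisfies
\begin{align}
|w_j|&\le U_jV_j,\label{len}\\
x^{(j)}&=A_jx^{(j-1)}+N_jp_j+V_jp_j'+p_j'',\label{rec}
\end{align}
where the integer $U_j$, the $j\times(j-1)$ matrix $A_j$ and the three
vectors are $j$-small.

\subsection{Evaluating the recurrence}

The vectors $x^{(j)}$ are too large to be part of the certificate. We will
compute them by unfolding \eqref{rec} into an expression. A direct
unfolding could repeat the first steps a number of times exponential in
$m$. Those steps involve numbers comparable to $n$, so the expression would
be too long. A change of basis avoids this.

We choose invertible $j\times j$ matrices $F_j$ such that
\[
A_jF_{j-1}=F_jJ_j,\qquad J_j\text{ in reduced row echelon form}.
\]
To do so, let $F_j$ consist of the pivot columns of $A_jF_{j-1}$, in order,
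completed by unit vectors. Every column of $F_j$ is then a product of at
most $j$ of the matrices $A_i$, $i\le j$, applied to a unit vector. So $F_j$,
$F_j^{-1}$ and $J_j$ are $j$-small. The echelon form has the following
property:
\begin{equation}\label{ech}
\begin{array}{c}
\text{the nonzero entries of column $l$ of $J_j$ lie either}\\
\text{in a single row $i\le l$, or only in rows $i<l$.}
\end{array}
\end{equation}

For $1\le j\le m+1$ define
\[
Y_j=\fl{V_{j-1}/2000^j},\qquad Z_j=\fl{V_{j-1}/4^j}.
\]
These numbers are definable, and they exceed all the small quantities. We
have $\sum Z_j\le V_0/3\le n$, and the intervals $[Z_j,2Z_j)$ are disjoint.
Therefore
\begin{equation}\label{sum}
\text{if $0\le s_j\le Z_j$ is a definable sequence, then
$\textstyle\sum_js_j$ is definable.}
\end{equation}

Next choose positive $j$-small integers $D_j$, one after the other, and put
\[
q_j=\fl{F_j^{-1}x^{(j)}/D_j},\qquad \rho_j=(D_{j-1}/D_j)\,J_j ,
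\]
with the floor taken in each coordinate. Take $D_j$ so that $G_j=D_jF_j$ is
integral, all entries of $\rho_j$ lie in $[-1,1]$, and
$\|q_j\|_\infty\le Y_{j+1}$. This is possible because $\|x^{(j)}\|_\infty$ is
at most a $j$-small multiple of $V_j$. The fractional parts discarded in
$q_j$ are $j$-small. Hence
\begin{align}
x^{(j)}&=G_jq_j+g_j,\label{back}\\
q_j&=\rho_jq_{j-1}+N_j\alpha_j+V_j\beta_j+\varepsilon_j,\label{qrec}
\end{align}
with $j$-small vectors $g_j,\alpha_j,\beta_j,\varepsilon_j$, of which $g_j$ is
integral.

We now build an even expression $\xi_{j,i}$ of value $q_{j,i}+Y_{j+1}$, for
$1\le i\le j$. For each nonzero entry $\rho=\pm p/d$ of $\rho_j$, in row $i$
and column $l$, proceed as follows.
\begin{enumerate}
\item Take $\xi_{j-1,l}$. Its value lies in $[0,2Y_j]$.
\item If $\rho>0$, apply the reflection $x\mapsto2Y_j-x$.
\item Apply $x\mapsto\frac pd(2Y_j+\delta-x)$, where $0\le\delta<d$ is chosen
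to make the division exact.
\end{enumerate}
The result has value $\rho\,q_{j-1,l}+|\rho|(Y_j+\delta)$, which lies in
$[0,3Y_j]$. Concatenate these expressions, and let $S\in[0,3jY_j]$ be the
value obtained. Put
\[
\Gamma=q_{j,i}+Y_{j+1}-S .
\]
This is an integer with $|\Gamma|\le3jY_j$. By \eqref{qrec}, the terms in
$q_{j-1}$ cancel. So $\Gamma$ is a $j$-small affine combination of $N_j$,
$V_j$, $Y_j$ and $Y_{j+1}$. Two reflections, with constants $3jY_j$ and
$3jY_j+\Gamma$, add $\Gamma$ to $S$ and complete $\xi_{j,i}$.

The certificate lists all $U_j$, $G_j$, $g_j$, $\rho_j$, $\alpha_j$,
$\beta_j$, $\varepsilon_j$, and the residues $\delta$.

\begin{lemma}\label{eval}
Given this certificate, the numbers $q_{j,i}$ are definable in $\FO(\Q)$,
uniformly in $j$ and $i$.
\end{lemma}

\begin{proof}
To test whether $\xi_{j',i'}$ has value $y\le2Y_{j'+1}$, apply one more
reflection $x\mapsto y-x$ and ask whether the result has value $0$. We must
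define this expression, padded with neutral letters, within $n$ positions.

By \eqref{ech} and downward induction on $j$, the subexpression $\xi_{j,l}$
is used at most $2^{l-1}$ times. Indeed, its number of uses is at most
$2^{i-1}$ for a single $i\le l$, or at most $\sum_{i<l}2^{i-1}$. So there are
fewer than $2^j$ uses of subexpressions with first index $j$.

Each use contributes at most $2j+1$ bracket pairs of its own, counting the
final test. Each pair has a word \eqref{stair} with $p\le d$ and
$C\le6jY_j$, hence of length at most $12jY_j$. Give every bracket and every
such word a \emph{slot} of length $12jY_j$. The slots with index $j$ have
total length at most
\[
2^j\cdot9j\cdot12jY_j\le Z_j .
\]
So all slots fit into $n$ positions.

The sequence of slots is computed from the certificate in elementary time.
The start of a given slot is $\sum_j\nu_j\cdot12jY_j$, where $\nu_j$ counts
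the earlier slots with index $j$. Each summand is definable and at most
$Z_j$, so the start is definable by \eqref{sum}. Inside a slot, $C$ and the
letters of \eqref{stair} are definable by Lemma~\ref{test}. One application
of $Q_H$ or $Q_{H_0}$ now performs the test.
\end{proof}

Our sentence guesses a certificate and applies the formula of
Lemma~\ref{eval}. It checks that this defines integers $q_{j,i}$ of absolute
value at most $Y_{j+1}$, and that the data obey the bounds $T_j$, with $G_j$
and $g_j$ integral. It regards \eqref{back} as the definition of $x^{(j)}$.
It then checks \eqref{step} and \eqref{len} for all $j$, quantifying over
the forms in the definition of $\sim$. These are sign and residue tests on
$j$-small combinations of $q_j$, $q_{j-1}$, $N_j$, $V_j$ and the filler length
of $\pi_j$. So Lemma~\ref{test} applies.

The certificate constructed above passes these checks. Every certificate
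that passes them yields words $w_j$ satisfying \eqref{same} and
\eqref{len}.

\subsection{Defining BIT on the shortened word}

Let $j$ be the largest index with $U_jV_j\le V_{j-1}/3$. If there is none,
put $j=0$ and $U_0=1$. Then
\begin{equation}\label{nogap}
|w_j|\le\min(n,U_jV_j),\qquad V_{i-1}<3U_iV_i\quad\text{for }j<i\le m .
\end{equation}

The word $w_j$ is definable on an initial segment of the positions. For
$j=0$ it is $w$. For $j\ge1$, the endpoints of its runs and fillers are
at most $V_{j-1}$. They are $j$-small combinations of $q_j$ and definable
filler lengths, so Lemma~\ref{test} defines them. A letter in run $i$ is
found from a residue modulo $K_i$.

It remains to define BIT on this segment. Let $P$ be the set of numbers
below $|w_j|$ of the form
\[
d_{j+1}Z_{j+1}+\dots+d_{m+1}Z_{m+1},
\]
where the digits are nonnegative integers with
\[
d_{j+1}\le2\cdot4^{j+1}U_j,\qquad
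d_{i+1}\le24U_i\ \text{ and }\ d_{i+1}Z_{i+1}\le Z_i\quad(j<i\le m).
\]
There are at most $R$ digit sequences, and each is coded by a number below
$R$. For $i>j$, the product $d_{i+1}Z_{i+1}$ has an $i$-small factor and is at
most $V_{i-1}$, so it is definable. The same holds for the first product if
$j\ge1$; if $j=0$, its digit is at most $8$. By \eqref{sum}, $P$ is
definable.

By \eqref{nogap}, we have $|w_j|/Z_{j+1}\le2\cdot4^{j+1}U_j$ and
$Z_i/Z_{i+1}\le24U_i$ for $i>j$. Expanding greedily, we see that every
$x<|w_j|$ exceeds some element of $P$ by less than $Z_{m+1}\le R$. So $P$
cuts the segment into at most $R$ intervals, each of length at most $R$.

The map sending the rank of an interval to its length is a definable
function on $[0,R]$. A position $x$ equals the sum of the lengths of the
preceding intervals plus its offset in its own interval. Iterated addition,
performed in $\TC$ over $[0,R]$, gives the binary representation of $x$. So
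BIT is definable on $w_j$.

Finally, take an $\FObit(\Q)$ sentence for $L$. Relativize it to the first
$|w_j|$ positions, and substitute our definitions of the letters and of
BIT. The result holds iff $w_j\in L$, which by \eqref{same} is the case iff
$w\in L$. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Consequences}

Taking $\Q=\CFL$ gives $\FO(\Qun)=\FObit(\Qun)\cap\ESL$. Smaller sets of
quantifiers give BIT-free descriptions inside the circuit classes.

\begin{coro}\label{classes}
$\FO(\Maj,H)=\TC\cap\ESL$ and $\FO(\Maj,H,\REG)=\NC\cap\ESL$. In
particular, a context-free language is in $\TC$ iff it is in
$\FO(\Maj,H)$, and it is in $\NC$ iff it is in $\FO(\Maj,H,\REG)$.
\end{coro}

\begin{proof}
By Lemma~\ref{H}, the versions of these logics with BIT define $\TC$ and
$\NC$. Apply Theorem~\ref{main} and Lemma~\ref{cfl}.
\end{proof}

Thus a language in $\NC$ belongs to $\FO(\Qun)$ iff it is elementarily
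semilinear. A proof that some language in $\LOGCFL\cap\ESL$ lies outside
$\FO(\Qun)$ would separate $\NC$ from $\LOGCFL$.

\begin{coro}\label{transfer}
\
\begin{itemize}
\item[(a)] $\TC=\LOGCFL$ iff $\FO(\Maj,H)=\FO(\Qun)$.
\item[(b)] $\NC=\LOGCFL$ iff $\FO(\Maj,H,\REG)=\FO(\Qun)$.
\item[(c)] $\FObit(\DCFL)=\FObit(\Qun)$ iff $\FO(\DCFL)=\FO(\Qun)$.
\item[(d)] $\FObit(\Qun)=\LOGCFL$ iff every language of cube-free words in
$\LOGCFL$ is in $\FO(\Qun)$.
\end{itemize}
\end{coro}

\begin{proof}
In (a)--(c), the forward implications follow by intersecting with $\ESL$,
using $\FObit(\Qun)\subseteq\LOGCFL$ \cite{LMSV}. Conversely, the equality on
the right puts every context-free language into $\TC$, $\NC$ or
$\FO(\DCFL)$, respectively. In (a) and (b), use a $\LOGCFL$-complete
context-free language. In (c), replace each groupoidal quantifier by its
definition.

For (d), note that every language of cube-free words is in $\ESL$. Indeed, if
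$x\sim_{3,V}y$, then $x=y$ or both $\pi(x)$ and $\pi(y)$ contain a cube. This
gives the forward implication. Conversely, given $L\in\LOGCFL$, write a
prefix of the Thue--Morse word on a second track of each word of $L$. The
resulting language consists of cube-free words and is in $\LOGCFL$. The
second track is definable in $\FObit(\Maj)$. So a definition of the new
language in $\FO(\Qun)$ gives one of $L$ in $\FObit(\Qun)$.
\end{proof}

\section{Conclusion}

The BIT-free classes are related as follows:
\[
\CFL\subsetneq\BC(\CFL)\subseteq\FO_1(\Qun)\subsetneq\FO_2(\Qun)
\subsetneq\dots\subsetneq\FO(\Qun)=\FObit(\Qun)\cap\ESL .
\]
The semilinearity argument of \cite{LMSV}, once made quantitative, both
separates the levels and accounts for everything that BIT adds.

Whether $\FObit(\Qun)=\LOGCFL$ remains open.
Corollary~\ref{transfer} restates this question, and the comparisons of
$\LOGCFL$ with $\TC$ and $\NC$, in terms of the linear order alone. We also
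do not know whether the nesting hierarchy remains strict with BIT. Our
witnesses cannot show this, since they rely on long periodic runs.

Other questions look more accessible. Theorem~\ref{upper} allows two
exponentials per level of nesting, and we have not determined the exact
rate. Corollary~\ref{classes} uses majority throughout, so it says nothing
about the context-free languages in $\mathrm{AC}^0$ or $\mathrm{ACC}^0$.
Finally, that corollary is a logical description. Is there an algebraic
property of the groupoids whose word problems lie in $\FO(\Maj,H,\REG)$ which
some finite groupoid lacks? Such a property would separate $\NC$ from
$\LOGCFL$.

\end{document}
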